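\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,natbib}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{algo}{Algorithm}
\DeclareMathOperator{\pa}{pa}
\DeclareMathOperator{\fa}{fa}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\side}{side}
\DeclareMathOperator{\dist}{dist}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title{Robust polynomial time estimation of tree and polytree\\ Bayesian networks with unknown graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bayesian networks are usually fitted by maximum likelihood. With many variables, a small fraction $\eps$ of corrupted records can make the fitted law almost singular with respect to the true one. \citet{cheng2018} gave a polynomial time estimator whose total variation error does not grow with the dimension, assuming that the graph is known and that the conditional probabilities are bounded away from zero. They left the case of an unknown graph open. We solve it for trees and for polytrees of bounded in-degree, with no knowledge of the skeleton or of a topological order, and with no faithfulness or high temperature condition. For trees the error is $O(\eps\sqrt{\log(1/\eps)})$, which matches the statistical query lower bound known for independent variables. For polytrees, and more generally for graphs with blocks of bounded size, the error is $\eps$ times a power of $\log(1/\eps)$, although maximum likelihood over polytrees is NP-hard. We also show that for every model of bounded treewidth the data can be reweighted in polynomial time so that maximum likelihood has error $O(\eps^{3/4})$. The proofs rest on the vertex by vertex orthogonal decomposition that underlies efficient estimation in Bayesian networks.
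\end{abstract}

\section{Introduction}

The algorithm of \citet{chow} computes the maximum likelihood estimator of a tree structured law when the tree is unknown. With clean data its sample complexity is nearly optimal \citep{bgpv}. It is, however, very sensitive to outliers. If a fraction $\eps$ of the records is altered, each of the $p-1$ fitted edges can be biased by an amount of order $\eps$, and the biases accumulate. A natural question is whether some polynomial time estimator has a total variation error that depends on $\eps$ but not on $p$.

\citet{cheng2018}, building on the work of \citet{dkklms} for product laws, answered this question for binary Bayesian networks under two assumptions: (i) conditional probabilities and probabilities of parental configurations are bounded away from zero, and (ii) the graph is known. Their error is $O(\eps\sqrt{\log(1/\eps)})$, and \citet{chenglin} attained it in nearly linear time. \citet{cheng2018} posed the removal of (ii) as an open problem.

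The results we know of for unknown graphs either restrict the dependence or use a weaker loss. \citet{dkss} obtain error $O(\eps\log(1/\eps))$ for Ising models under Dobrushin's condition, which excludes, for instance, a star with edges of constant strength. \citet{chowliupp} robustly estimate the low order marginals of tree Ising models without external field, but this does not control the joint law. \citet{zhangtan} recover the graph of a Gaussian latent tree from corrupted data. For polytrees, maximum likelihood is NP-hard \citep{dasgupta}, and the clean data guarantees of \citet{choo} take the skeleton as given.

Our first contribution, in Section \ref{sec:moments}, applies to all models of bounded treewidth that satisfy a condition like (i). We give a polynomial time reweighting of the data that uses no information about the graph, after which weighted maximum likelihood has error $O(\eps^{3/4})$.

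Our second contribution, in Section \ref{sec:trees}, is a polynomial time estimator for unknown trees with error $O(\eps\sqrt{\log(1/\eps)})$. This is the rate available when the tree is known. By \citet{dks}, no efficient statistical query algorithm has an error of smaller order, even for independent and nearly fair binary variables.

Our third contribution, in Section \ref{sec:blocks}, is a polynomial time estimator with error nearly linear in $\eps$ for unknown polytrees of bounded in-degree. It replaces likelihood maximization over graphs with a greedy selection of edges. The selection need not recover the graph, since weak edges are not identified under contamination. We show instead that the total cost of its mistakes is free of $p$.

We follow \citet{rs}, who study efficient estimation of causal effects with clean data and a known graph, in using a classical device. It is to split a function into orthogonal terms, one for each vertex, and to use graphical separation to find the variables that drop out of each term. They apply this to influence functions. We apply it to all polynomials of low degree, and obtain moment inequalities whose statement does not involve the graph. They also compare two conditioning sets through their union, by supplementing one and then deleting what is superfluous. A similar step lets us score edges without knowing the correct conditioning sets.

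Other ingredients also have precedents. Iterative removal of outliers is due to \citet{dkklms}. Its use with sum of squares certificates of moment bounds follows \citet{kss} and \citet{zjs}, and the two function induction in Lemma \ref{lem:moments} is modeled on \citet{barak}. Alternating between reweighting and refitting appears in \citet{dkss} and \citet{chenglin}. Minimum-maximum searches over conditioning sets go back to \citet{bms}. The ordering used in Lemma \ref{lem:twotrees} is that of \citet{dp}.

Section \ref{sec:back} introduces the models and the contamination scheme. Section \ref{sec:moments} treats the estimation of moments and Section \ref{sec:graph} the selection of the graph. Section \ref{sec:disc} lists what remains open. The lemmas are proved in the Appendix.

\section{Background}\label{sec:back}

\subsection{Definitions and notation}

\noindent\textbf{Laws.} We consider $X=(X_v)_{v\in V}$, where $|V|=p\ge2$ and each coordinate takes values in a set of size $k$. For a measure $\mu$ we write $\mu f=\int f\,d\mu$, and $\mu(x_S)$ for the mass of $\{X_S=x_S\}$. The true law is $P$, and $\|f\|_q$ is the $L_q(P)$ norm. We let $\KL(P,Q)=P\log(P/Q)$. Pinsker's inequality gives $\TV(P,Q)\le\sqrt{\KL(P,Q)/2}$.

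\noindent\textbf{Low degree functions.} $\F_r$ is the linear span of the functions that depend on at most $r$ coordinates. Its dimension is at most $(kp)^r$. $\mathcal S_r$ is the set of finite sums of squares of elements of $\F_r$.

\noindent\textbf{Chordal graphs.} An undirected graph is chordal if its vertices can be numbered so that the set $\pa(v)$ of earlier neighbors of each $v$ is a clique. We then put $\fa(v)=\pa(v)\cup\{v\}$, and identify the graph with the directed acyclic graph (DAG) that has these parent sets. A graph has treewidth at most $t$ if it is a subgraph of a chordal graph whose cliques have at most $t+1$ vertices.

\noindent\textbf{Blocks.} A block is a maximal connected subgraph with no cut vertex. Each edge, and each cycle, lies in exactly one block. A \emph{block tree} is a connected graph whose blocks are cliques. It is chordal, and any two vertices $u,v$ are joined by a unique shortest path, of length $\dist(u,v)$.

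\noindent\textbf{Sums of squares.} For quartic forms $A,A'$ in a real vector $\theta$, we write $A\preceq A'$ if $A'-A$ is a sum of squares of quadratic forms. A product of two nonnegative quadratic forms is such a sum. Hence, for quadratic forms,
\begin{equation}\label{eq:mono}
0\le q_1\le q_1'\ \text{ and }\ 0\le q_2\le q_2'\quad\text{imply}\quad q_1q_2\preceq q_1'q_2'.
\end{equation}

\subsection{Graphical models}

A strictly positive law is Markov with respect to an undirected graph $\Gamma$ if it factorizes over the cliques of $\Gamma$. Separation in $\Gamma$ then implies conditional independence \citep{lauritzen}.

\begin{definition}[Models]
A law $P$ is $\alpha$-positive if $P(x_S)\ge\alpha^{|S|}$ for all $S$ and $x_S$. The model $\mathcal T(t,\alpha)$ consists of the $\alpha$-positive laws that are Markov with respect to some graph of treewidth at most $t$. For $s\geq2$, the model $\mathcal B(s,\alpha)\subset\mathcal T(s-1,\alpha)$ consists of those that are Markov with respect to some graph whose blocks have at most $s$ vertices.
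\end{definition}

By adding edges, the graph can be taken to be chordal in the first model and a block tree in the second. A Bayesian network whose conditional probabilities are all at least $\alpha$ is $\alpha$-positive, as is seen by generating the variables in topological order. Thus $\mathcal B(2,\alpha)$ contains all tree models with this property. A polytree is a DAG whose skeleton is a forest. If its in-degree is at most $d$, the blocks of its moral graph have at most $d+1$ vertices, so $\mathcal B(d+1,\alpha)$ contains the corresponding polytree models. The number of children of a vertex is unrestricted, and edges may be arbitrarily weak.

\subsection{Contamination and weighted estimators}

Let $X^1,\dots,X^n$ be independent draws from $P$, with empirical law $P_n$. An adversary inspects them and replaces at most $\eps n$ by arbitrary points. We observe the resulting $Y^1,\dots,Y^n$. Let $I$ be the unknown set of untouched indices. Given weights $w\in[0,1]^n$, define
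\[
W=\frac1n\sum_{i=1}^nw_i\delta_{Y^i},\qquad W^0=\frac1n\sum_{i\in I}w_i\delta_{Y^i},\qquad W^+=W-W^0,\qquad W^-=P_n-W^0 .
\]
All four measures are nonnegative, and $W^+$ has mass at most $\eps$.

\begin{definition}[Safe and accurate weights]
The weights are \emph{safe} if $\sum_{i\in I}(1-w_i)\le\sum_{i\notin I}(1-w_i)$. They are \emph{$(r,\eta)$-accurate} if $|Wf-Pf|\le\eta\|f\|_2$ for all $f\in\F_r$.
\end{definition}

For safe weights $W^-$ has mass at most $2\eps$. Among the laws that factorize according to a DAG $G$, the weighted log-likelihood $W\log Q$ is maximized by
\[
Q_{G,W}(x)=\prod_v W(x_v,x_{\pa_G(v)})\big/W(x_{\pa_G(v)}).
\]

Throughout, $k,\alpha,r,s,t$ are fixed and known, and $C,C_0,C_1,\dots$ denote constants that depend only on them. The value of $C$ may change between occurrences. We assume that $\eps$ is known and below a small constant of the same kind, and that
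\begin{equation}\label{eq:n}
n\ge(p/\eps)^{C}\log(2/\beta).
\end{equation}
Polynomial time means a number of real operations polynomial in $n$. Convex programs are solved only to inverse polynomial accuracy.

\begin{example}
Let the $X_v$ be independent uniform signs, and let the adversary split its share equally between $(1,\dots,1)$ and $(-1,\dots,-1)$. For large $n$ every pair has correlation about $\eps$. Under the Chow--Liu estimate, the $p-1$ products $X_uX_v$ along the fitted edges are independent with mean about $\eps$. Under $P$ they are independent with mean zero. The total variation error therefore tends to one as $p\eps^2\to\infty$. One cannot simply discard records along directions of large variance, because in an uncontaminated star $p^{-1/2}\sum_vX_v$ can also have variance of order $p$.
\end{example}

\section{Estimation of moments when the graph is unknown}\label{sec:moments}

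In this section $P\in\mathcal T(t,\alpha)$, and $\Gamma$ is a chordal graph for $P$ with vertices numbered $1,\dots,p$ as above. The graph appears only in the analysis.

\subsection{Orthogonal decomposition}

For a function $f$, let $f_0=Pf$ and
\[
f_v=E_P[f\mid X_1,\dots,X_v]-E_P[f\mid X_1,\dots,X_{v-1}],\qquad v=1,\dots,p.
\]
Then $f=\sum_{v=0}^pf_v$, and the terms are orthogonal. This is the decomposition of the tangent space used by \citet{rs}, applied to the complete DAG with the same order. Let $\F_r(\Gamma)$ be the span of the functions that depend only on a union of $r$ cliques of $\Gamma$, with $\F_0(\Gamma)$ the constants. Note that $\F_r\subset\F_r(\Gamma)$.

\begin{lemma}[Reduction of degree]\label{lem:degree}
Let $r\ge1$, $f\in\F_r(\Gamma)$ and $v\geq1$. Then $E_P[f\mid X_1,\dots,X_v]\in\F_r(\Gamma)$. Furthermore, for each fixed value of $X_{\fa(v)}$, the function $f_v$ belongs to $\F_{r-1}(\Gamma-\fa(v))$.
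\end{lemma}

Each term of the decomposition thus loses one degree when a bounded number of variables is fixed. Induction gives the following bounds.

\begin{lemma}[Moment inequalities]\label{lem:moments}
For all $f\in\F_r$ and $q\ge2$,
\[
\text{(a)}\ \ \|f\|_\infty\le Cp^{r/2}\|f\|_2,\qquad\qquad\text{(b)}\ \ \|f\|_q\le Cq^{r/2}\|f\|_2 .
\]
Moreover, (c) if $\theta\mapsto f_\theta$ is a linear parameterization of $\F_r$, then $Pf_\theta^4\preceq C(Pf_\theta^2)^2$.
\end{lemma}

Part (c) is what makes computation possible. Its statement does not mention $\Gamma$, and it can be checked on weighted data by semidefinite programming.

\subsection{Reweighting}

From now on we work on the event of Lemma \ref{lem:sampling} in the Appendix, with $R=P$. This event has probability at least $1-\beta$ and depends only on the clean sample. On it, safe weights satisfy $W(x_S)\ge\alpha^r-3\eps\ge\alpha^r/2$ whenever $|S|\le r$. Hence $Q_{G,W}$ is $\alpha'$-positive, with $\alpha'=\alpha^r/2$, for every $G$ of in-degree less than $r$.

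\begin{lemma}[Initial weights]\label{lem:initial}
Safe and $(r,C\eps^{3/4})$-accurate weights can be computed in polynomial time.
\end{lemma}

A preliminary estimate of $P$ predicts the second moments, and this allows a finer reweighting.

\begin{lemma}[Refined weights]\label{lem:refine}
Suppose we are given $Q_0\in\mathcal T(t,\alpha')$, a chordal graph for it with cliques of size at most $t+1$, and a number $\delta$ below a small constant such that $\KL(P,Q_0)\le\delta^2$.
\begin{enumerate}
\item Let $\ell\ge1$ and let $\mathcal C\subset\{\tau\in\mathcal S_r:Q_0\tau\le1\}$ be nonempty. Suppose that $P(\tau-\ell)_+\le C_0\eps$ for all $\tau\in\mathcal C$, and that $W\tau-Q_0\tau$ can be maximized over $\mathcal C$ to within $\eps$ in polynomial time. Then one can compute in polynomial time safe weights such that
\[
|Wf-Pf|\le C\big(\sqrt{\eps\delta}+\eps\sqrt\ell\big)\quad\text{for all } f\in\F_r\text{ with }f^2\in\mathcal C .
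\]
\item One can compute in polynomial time safe and $(r,\eta)$-accurate weights with $\eta=C(\sqrt{\eps\delta}+\eps\log^{r/2}(1/\eps))$.
\end{enumerate}
\end{lemma}

We will apply Lemma \ref{lem:refine} repeatedly. If $\delta_0=C\eps^{3/4}$ and $\delta_{j+1}=C(\sqrt{\eps\delta_j}+\eps\sqrt\ell)$ with $\ell\ge1$, then $\delta_{j+1}\le\delta_j/2+C_1\eps\sqrt\ell$, and so
\begin{equation}\label{eq:iterate}
\delta_j\le2^{-j}\delta_0+2C_1\eps\sqrt\ell .
\end{equation}
When $\ell$ is at most a constant times a power of $\log(1/\eps)$, all the $\delta_j$ are small, and $\lceil\log_2(1/\eps)\rceil$ rounds bring them to order $\eps\sqrt\ell$.

\subsection{Weighted maximum likelihood}

\begin{lemma}[Comparison of likelihoods]\label{lem:likelihood}
Let the weights be $(r,\eta)$-accurate, with $r\ge t+1$ and $\eta$ below a small constant. Let $Q$ and $P'$ be strictly positive laws whose logarithms lie in $\F_r$. If $W\log Q\ge W\log P'$, then
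\[
\KL(P,Q)\le C\{\eta^2+\KL(P,P')\}.
\]
\end{lemma}

\begin{theorem}\label{thm:tw}
Let $P\in\mathcal T(t,\alpha)$ and assume \eqref{eq:n}. One can compute in polynomial time weights for which the following holds with probability at least $1-\beta$. Let $\mathbb G$ be any class of DAGs of in-degree at most $t$ that contains a DAG according to which $P$ factorizes. Then every maximizer $Q$ of $W\log Q$ over the networks with graph in $\mathbb G$ satisfies $\sqrt{\KL(P,Q)}\le C\eps^{3/4}$.
\end{theorem}
\begin{proof}
Apply Lemma \ref{lem:initial} with $r=t+1$ and Lemma \ref{lem:likelihood} with $P'=P$.
\end{proof}

Theorem \ref{thm:tw} reduces robust estimation to a single ordinary search over graphs. For $t\ge2$ that search is NP-hard in the worst case \citep{srebro}, so the theorem alone does not give a polynomial time estimator.

\section{Selection of the graph}\label{sec:graph}

\subsection{Trees}\label{sec:trees}

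For trees the search is solved by the Chow--Liu algorithm applied to $W$. To obtain the sharp rate we use that log-likelihood ratios have lighter tails than general elements of $\F_2$.

\begin{lemma}[Likelihood ratios between two trees]\label{lem:twotrees}
Let $P,Q\in\mathcal B(2,\alpha')$, possibly with different trees, and let $L=\log(Q/P)$. Then for all real $\lambda$,
\[
Pe^{\lambda L}\le\exp\{C(\lambda^2+|\lambda|)\KL(P,Q)\}.
\]
\end{lemma}

\begin{theorem}\label{thm:tree}
Let $P\in\mathcal B(2,\alpha)$ and assume \eqref{eq:n}. There is a randomized polynomial time algorithm that returns a tree model $Q$ such that, with probability at least $1-\beta$,
\[
\TV(P,Q)\le\sqrt{\KL(P,Q)}\le C\eps\sqrt{\log(1/\eps)}.
\]
\end{theorem}
\begin{proof}
Take $r=2$ and $\ell=\log(1/\eps)$. Theorem \ref{thm:tw} gives an initial tree model within $C\eps^{3/4}$ of $P$. By \eqref{eq:iterate}, it suffices to turn any $Q_0\in\mathcal B(2,\alpha')$ with $\KL(P,Q_0)\le\delta^2$, $\delta$ small, into $Q\in\mathcal B(2,\alpha')$ with $\sqrt{\KL(P,Q)}\le C(\sqrt{\eps\delta}+\eps\sqrt\ell)$.

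Simulate $n$ draws from $Q_0$ and let $\widetilde Q$ be their empirical law. Enlarging the constant in \eqref{eq:n}, we may assume that Lemma \ref{lem:sampling} holds for $R=Q_0$ in every round. Put
\[
\mathcal C=\{\tau\in\mathcal S_2:\ Q_0\tau\le1,\ \widetilde Q(\tau-\ell)_+^2\le2\eps^2\}.
\]
In a $Q_0$-orthonormal basis $\psi$ of $\F_2$ we have $\tau=\psi^\top M\psi$ with $M$ positive semidefinite. The constraints are convex in $M$ and bound its trace. By Lemma \ref{lem:moments}(a) they hold for all such $M$ of inverse polynomial norm. Linear optimization over $\mathcal C$ therefore takes polynomial time.

Let $L_0=\log(Q_0/P)$. By Lemma \ref{lem:twotrees}, $Pe^{-L_0}\le C$ and $Pe^{2L_0}\le C$. For $\tau\in\mathcal C$, the Cauchy--Schwarz inequality gives
\[
P(\tau-\ell)_+\le\{Pe^{-L_0}\}^{1/2}\{Q_0(\tau-\ell)_+^2\}^{1/2}\le C_0\eps .
\]
So part 1 of Lemma \ref{lem:refine} applies. Let $Q$ be the Chow--Liu estimate for the resulting weights. Put $L=\log(Q/P)$ and $\rho^2=\KL(P,Q)$, and suppose $\rho>0$. By Cauchy--Schwarz and Lemma \ref{lem:twotrees},
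\[
Q_0\,e^{\lambda L/(\rho+\rho^2)}\le\{Pe^{2L_0}\}^{1/2}\{Pe^{2\lambda L/(\rho+\rho^2)}\}^{1/2}\le Ce^{C\lambda^2}\qquad\text{for all real }\lambda.
\]
Hence there is $C_2$ such that $f=L/\{C_2(\rho+\rho^2)\}$ satisfies $Q_0e^{4f^2}\le2$. It follows that $Q_0f^2\le1$ and $Q_0(f^2-\ell)_+^2\le e^{-4\ell}Q_0e^{4f^2}/8\le\eps^2$, so $f^2\in\mathcal C$. Since $Q$ maximizes the weighted likelihood and $PL=-\rho^2$,
\[
0\le WL\le-\rho^2+C(\sqrt{\eps\delta}+\eps\sqrt\ell)(\rho+\rho^2).
\]
This gives the required bound on $\rho$.
\end{proof}

\subsection{Polytrees and graphs with small blocks}\label{sec:blocks}

Now let $P\in\mathcal B(s,\alpha)$, with block tree $\Gamma$, and take $t=s-1$ and $r=3s-2$. For distinct $u,v$ and $K\subset V\setminus\{u,v\}$, let $\lambda_\mu(u,v\mid K)$ be the largest conditional log odds ratio,
\[
\lambda_\mu(u,v\mid K)=\max_{a,a',b,b',x_K}\left|\log\frac{\mu(a,b,x_K)\,\mu(a',b',x_K)}{\mu(a,b',x_K)\,\mu(a',b,x_K)}\right|,
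\]
where $a,a'$ are values of $X_u$ and $b,b'$ are values of $X_v$. If $uv$ is an edge of $\Gamma$ in the block $B$, its strength is $J(u,v)=\lambda_P(u,v\mid B\setminus\{u,v\})$. We score each pair by
\begin{equation}\label{eq:omega}
\omega(u,v)=\min_{|Z|\le2s-2}\ \max_{|T|\le s-2}\ \lambda_W(u,v\mid Z\cup T)^2,\qquad Z,T\subset V\setminus\{u,v\}.
\end{equation}
For a non-edge, a suitable $Z$ separates $u$ from $v$ and still does so when supplemented by any $T$. For an edge, any $Z$ can be supplemented by the rest of the block, after which the variables outside the block can be deleted without changing the odds ratios.

\begin{example}
Let $X_1,X_2$ be independent uniform signs and let $X_3=X_1X_2$ with probability $3/4$ and $X_3=-X_1X_2$ otherwise. This is a polytree model. The three variables are pairwise independent, so pairwise mutual information detects no edge. With $s=3$, the maximum over $T$ in \eqref{eq:omega} can bring in the third variable. When $W=P$, every pair receives the score $(\log 9)^2$.
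\end{example}

Each log odds ratio is estimated with an error of order $\eta$, and there are about $p^2$ pairs. The next lemma shows that the \emph{sum} of the squared errors is nevertheless of order $\eta^2$. The reason is that the influence functions of these log odds ratios are almost orthogonal.

\begin{lemma}[Supplementation of conditioning sets]\label{lem:supp}
Let the weights be $(r,\eta)$-accurate, with $\eta$ below a small constant. There are numbers $e(u,v)\ge0$ with $\sum_{u,v}e(u,v)^2\le C\eta^2$ such that
\[
\omega(u,v)\le e(u,v)^2\ \text{ if }uv\notin\Gamma,\qquad\qquad J(u,v)\le\sqrt{\omega(u,v)}+e(u,v)\ \text{ if }uv\in\Gamma .
\]
\end{lemma}

\begin{algo}[Greedy selection of a block tree]\label{alg:greedy}
Start from the empty graph on $V$ and go through all pairs in nonincreasing order of $\omega$. Accept a pair as an edge if, after adding it, every block has at most $s$ vertices. Otherwise reject it. Return the graph $\widehat\Gamma$ of accepted pairs.
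\end{algo}

Blocks only grow as edges are added. Therefore a pair inside a block of $\widehat\Gamma$, or joining two of its components, cannot have been rejected. So $\widehat\Gamma$ is a block tree.

\begin{lemma}[Cost of the greedy selection]\label{lem:greedy}
For any nonnegative scores and any block tree $\Gamma$ with blocks of size at most $s$,
\[
\sum_{uv\in\Gamma\setminus\widehat\Gamma}\omega(u,v)\le s^4\sum_{uv\in\widehat\Gamma\setminus\Gamma}\omega(u,v).
\]
\end{lemma}

\begin{lemma}[Deletion of edges]\label{lem:delete}
For any graph $\widehat\Gamma$ on $V$ there is a strictly positive law $P'$, Markov with respect to $\Gamma\cap\widehat\Gamma$, such that $\KL(P,P')\le C\sum_{uv\in\Gamma\setminus\widehat\Gamma}J(u,v)^2$.
\end{lemma}

\begin{theorem}\label{thm:blocks}
Let $P\in\mathcal B(s,\alpha)$ and assume \eqref{eq:n}. There is a polynomial time algorithm that returns a block tree with blocks of size at most $s$, and a law $Q$ that is Markov with respect to it, such that with probability at least $1-\beta$,
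\[
\TV(P,Q)\le\sqrt{\KL(P,Q)}\le C\eps\log^{(3s-2)/2}(1/\eps).
\]
\end{theorem}
\begin{proof}
Given safe and $(r,\eta)$-accurate weights, compute the scores \eqref{eq:omega}, run Algorithm \ref{alg:greedy} and set $Q=Q_{\widehat\Gamma,W}$. This takes polynomial time. By Lemmas \ref{lem:supp} and \ref{lem:greedy},
\[
\sum_{uv\in\Gamma\setminus\widehat\Gamma}J(u,v)^2\le2\sum_{uv\in\Gamma\setminus\widehat\Gamma}\omega(u,v)+C\eta^2\le2s^4\sum_{uv\notin\Gamma}e(u,v)^2+C\eta^2\le C\eta^2 .
\]
The law $P'$ of Lemma \ref{lem:delete} thus has $\KL(P,P')\le C\eta^2$. It is Markov with respect to $\widehat\Gamma$, so $W\log Q\ge W\log P'$. Lemma \ref{lem:likelihood} gives $\KL(P,Q)\le C\eta^2$. Also, $Q\in\mathcal B(s,\alpha')$.

Start from the weights of Lemma \ref{lem:initial}, and alternate the step just described with part 2 of Lemma \ref{lem:refine}. The result follows from \eqref{eq:iterate} with $\ell=\log^r(1/\eps)$.
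\end{proof}

\begin{corollary}
Let $P$ be a Bayesian network on an unknown polytree of in-degree at most $d\geq1$, with all conditional probabilities at least $\alpha$. From an $\eps$-contaminated sample of polynomial size one can compute in polynomial time a Bayesian network $Q$ of in-degree at most $d$ such that $\TV(P,Q)\le C\eps\log^{(3d+1)/2}(1/\eps)$ with probability at least $1-\beta$.
\end{corollary}

The graph of $Q$ is a block tree and need not be a polytree. Sampling from $Q$ and computing its marginals take polynomial time.

\section{Discussion}\label{sec:disc}

We have removed the assumption of a known graph for trees, polytrees and graphs with small blocks. We have not done so for arbitrary DAGs. The following questions remain.
\begin{enumerate}
\item Is there a polynomial time estimator with dimension free error for every fixed treewidth? Theorem \ref{thm:tw} removes the statistical obstacle, but Section \ref{sec:blocks} relies on the absence of long cycles.
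\item Can positivity be dropped? Lemma \ref{lem:moments} fails when some configurations are very rare.
\item Is the rate $\eps\sqrt{\log(1/\eps)}$ attainable for polytrees?
\item Can the sample size be made nearly linear in $p$? We have made no attempt to optimize the exponent in \eqref{eq:n}.
\end{enumerate}

\section{Appendix}

\subsection{Main proofs}

\subsubsection{Proofs of results in Section \ref{sec:moments}}

\begin{proof}[Proof of Lemma \ref{lem:degree}]
Suppose two vertices are joined by a path whose interior vertices are later than both. Then they are adjacent. Indeed, the two path neighbors of the latest interior vertex are adjacent, so that vertex can be removed, and we can repeat. This has two consequences. First, $\pa(v)$ separates $v$ from the other earlier vertices, so $P(x_v\mid x_1,\dots,x_{v-1})=P(x_v\mid x_{\pa(v)})$. Second, for each component $D$ of the subgraph induced by $\{v+1,\dots,p\}$, the set $\partial D$ of its neighbors in $\{1,\dots,v\}$ is a clique.

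By linearity we may assume that $f$ depends only on the cliques $K_1,\dots,K_r$. If $K_i\subset\{1,\dots,v\}$, let $K_i'=K_i$. Otherwise the vertices of $K_i$ later than $v$ lie in a single component $D$ and its other vertices lie in $\partial D$, and we let $K_i'=\partial D$. Given $X_1,\dots,X_v$, the components are independent and the law of $X_D$ depends only on $X_{\partial D}$. So $E_P[f\mid X_1,\dots,X_v]$ depends only on the cliques $K_1',\dots,K_r'$. This proves the first claim.

If no $K_i'$ contains $v$, then $f_v=0$. Otherwise, say $v\in K_1'$, so that $K_1'\subset\fa(v)$. Averaging over $X_v$ brings in only $X_{\pa(v)}$. Hence $f_v$ depends only on $\fa(v)\cup K_2'\cup\dots\cup K_r'$, which proves the second claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:moments}]
We prove the statements for $\F_r(\Gamma)$, by induction on the degree, for all $\alpha>0$ at once. Let $P^z$ be the conditional law of the remaining variables given $X_{\fa(v)}=z$. It is Markov with respect to the chordal graph $\Gamma-\fa(v)$ and is $\alpha^{t+2}$-positive, so the inductive hypothesis applies to it. For any function $h$,
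\begin{equation}\label{eq:cond}
P^zh^2\le\alpha^{-(t+1)}Ph^2 .
\end{equation}

Parts (a) and (b) are trivial for $r=0$. For $r\ge1$, Lemma \ref{lem:degree}, the inductive hypothesis under each $P^z$, and \eqref{eq:cond} give, for $v\ge1$,
\[
\|f_v\|_\infty\le Cp^{(r-1)/2}\|f_v\|_2,\qquad\|f_v\|_q\le Cq^{(r-1)/2}\|f_v\|_2 .
\]
Since $\sum_{v\geq0}\|f_v\|_2^2=\|f\|_2^2$, part (a) follows by Cauchy--Schwarz. Part (b) follows from the inequality $\|f\|_q^2\le f_0^2+(q-1)\sum_{v\ge1}\|f_v\|_q^2$, which holds for any martingale differences and $q\geq2$ \citep{rio}.

For (c) we show more. If $g\in\F_r(\Gamma)$ and $h\in\F_{r'}(\Gamma)$ depend linearly on $\theta$, then
\begin{equation}\label{eq:bilinear}
P(g^2h^2)\preceq C\,Pg^2\,Ph^2 .
\end{equation}
We use induction on $r+r'$. If $r=0$ or $r'=0$, there is equality with $C=1$. Otherwise, let $h'\in\F_{r'}(\Gamma)$ be linear in $\theta$. For $v\ge1$, Lemma \ref{lem:degree}, the inductive hypothesis, \eqref{eq:cond} and \eqref{eq:mono} give
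\begin{equation}\label{eq:step}
P(g_v^2h'^2)=\sum_zP(z)\,P^z(g_v^2h'^2)\preceq C\sum_zP(z)\,P^zg_v^2\,P^zh'^2\preceq C\,Pg_v^2\,Ph'^2 .
\end{equation}
The conclusion also holds for $v=0$, and with the roles of $g$ and $h$ exchanged. Let $G_v=g_0+\dots+g_v$ and $H_v=h_0+\dots+h_v$, which lie in $\F_r(\Gamma)$ and $\F_{r'}(\Gamma)$ by Lemma \ref{lem:degree}. Then
\[
gh=\sum_{v\ge1}g_vH_{v-1}+\sum_{v\ge1}G_{v-1}h_v+\sum_{v\ge0}g_vh_v=:A_1+A_2+A_3,
\]
and $(gh)^2\preceq3(A_1^2+A_2^2+A_3^2)$ at every $x$. The terms of $A_1$ are martingale differences, and $PH_{v-1}^2\le Ph^2$. So by \eqref{eq:step} and \eqref{eq:mono},
\[
PA_1^2=\sum_{v\geq1}P(g_v^2H_{v-1}^2)\preceq C\sum_{v\geq1}Pg_v^2\,Ph^2\preceq C\,Pg^2\,Ph^2 .
\]
The same bound holds for $PA_2^2$. Finally, Lagrange's identity gives $A_3^2\preceq\sum_{v,v'}g_v^2h_{v'}^2$, and \eqref{eq:step} with $h'=h_{v'}$ gives $PA_3^2\preceq C\sum_{v,v'}Pg_v^2\,Ph_{v'}^2=C\,Pg^2\,Ph^2$. This proves \eqref{eq:bilinear}. Taking $g=h=f_\theta$ proves (c).
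\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:initial}]
Let $\kappa$ be the constant in Lemma \ref{lem:sampling}. For safe weights and $f\in\F_r$,
\[
W^-f^2\le(2\eps P_nf^4)^{1/2}\le\sqrt{2\eps\kappa}\,P_nf^2\le\tfrac12P_nf^2 .
\]
Hence $P_nf^2\le2Wf^2$, and by Lemma \ref{lem:sampling} and \eqref{eq:mono},
\begin{equation}\label{eq:clean4}
W^0f_\theta^4\preceq P_nf_\theta^4\preceq\kappa(P_nf_\theta^2)^2\preceq4\kappa(Wf_\theta^2)^2 .
\end{equation}

Start with all weights equal to one. Consider the linear functionals $\mathcal L$ on quartic forms in $\theta$ that are nonnegative on squares of quadratic forms. Among them, maximize $\mathcal L(Wf_\theta^4)$ subject to $\mathcal L((Wf_\theta^2)^2)\le1$. This is a semidefinite program of polynomial size. In a $W$-orthonormal basis its feasible set is bounded and contains a ball of inverse polynomial radius around a multiple of the Gaussian moment functional. Its coefficients are polynomially bounded by Lemma \ref{lem:moments}(a). So we can find a feasible $\mathcal L$ within $\kappa$ of the optimum in polynomial time.

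If the value found is at least $8\kappa$, let $\sigma(x)=\mathcal L(f_\theta(x)^4)\ge0$. By \eqref{eq:clean4}, $W^0\sigma\le4\kappa\le W\sigma/2$. Update the weights by Lemma \ref{lem:down} and repeat. After at most $n$ updates we stop, with safe weights and an optimum of at most $9\kappa$.

Evaluation at a point $\theta$ is an admissible functional, so on stopping $Wf^4\le9\kappa(Wf^2)^2$ for all $f\in\F_r$. Then $W^+f^2\le3\sqrt{\eps\kappa}\,Wf^2\le Wf^2/2$, and so $Wf^2\le2W^0f^2\le4\|f\|_2^2$. By H\"older's inequality,
\[
|Wf-Pf|\le\eps^{3/4}(Wf^4)^{1/4}+(2\eps)^{3/4}(P_nf^4)^{1/4}+|P_nf-Pf|\le C\eps^{3/4}\|f\|_2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:refine}]
We have $\sum_x(\sqrt{P(x)}-\sqrt{Q_0(x)})^2\le\KL(P,Q_0)\le\delta^2$. Lemma \ref{lem:moments}(b) applies to both $P$ and $Q_0$. So for $f\in\F_r$, by Cauchy--Schwarz,
\[
|Pf^2-Q_0f^2|\le\delta(2Pf^4+2Q_0f^4)^{1/2}\le C\delta(Pf^2+Q_0f^2).
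\]
Since $\delta$ is small, summing over squares gives
\begin{equation}\label{eq:second}
|P\tau-Q_0\tau|\le C\delta\,Q_0\tau\le\tfrac12Q_0\tau\qquad\text{for all }\tau\in\mathcal S_r .
\end{equation}
Second moments of elements of $\F_r$ under $Q_0$ can be computed exactly by the junction tree algorithm.

\emph{Part 1.} Let $\gamma=\delta+\eps\ell$ and $\tau\in\mathcal C$. By Lemma \ref{lem:sampling}, $P_n(\tau-\ell)_+\le(C_0+1)\eps$. So for safe weights,
\[
W^-\tau\le2\eps\ell+(C_0+1)\eps\le C\gamma .
\]
Together with \eqref{eq:second} and Lemma \ref{lem:sampling}, this gives $|W^0\tau-Q_0\tau|\le C_1\gamma$. Let $C_2=C_1+C_0+2$.

Start with unit weights and find $\tau\in\mathcal C$ that maximizes $W\tau-Q_0\tau$ to within $\eps$. If the value exceeds $C_2\gamma$, then $\sigma=(\tau-\ell)_+$ satisfies
\[
W^+\sigma\ge W^+\tau-\eps\ell\ge(C_2-C_1-1)\gamma\ge(C_0+1)\eps\ge W^0\sigma .
\]
Update the weights by Lemma \ref{lem:down} and repeat. On stopping, $W^+\tau\le(C_1+C_2+1)\gamma$ for all $\tau\in\mathcal C$. Hence, if $f^2\in\mathcal C$,
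\[
|Wf-Pf|\le(\eps W^+f^2)^{1/2}+(2\eps W^-f^2)^{1/2}+\eps\|f\|_2\le C\sqrt{\eps\gamma}.
\]

\emph{Part 2.} Take $\mathcal C=\{f^2:f\in\F_r,\ Q_0f^2\le1\}$. Maximization over $\mathcal C$ is an eigenvalue problem. For $f^2\in\mathcal C$, \eqref{eq:second} and Lemma \ref{lem:moments}(b) give $Pf^{2q}\le(C_3q^r)^q$ for $q\geq1$. Choose $q=\lceil2\log(1/\eps)\rceil$ and $\ell=eC_3q^r$, with $C_3\geq1$. Then
\[
P(f^2-\ell)_+\le\ell^{1-q}Pf^{2q}\le\ell e^{-q}\le\eps .
\]
Part 1 now applies. Accuracy follows by rescaling $f$, because $Q_0f^2\le2\|f\|_2^2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:likelihood}]
Let $R$ be either $Q$ or $P'$, and put $L=\log(R/P)\in\F_r$ and $\rho^2=\KL(P,R)=-PL$. Since $PL_+\le P(R/P-1)_+=\TV(P,R)$, we have $\|L\|_1=\rho^2+2PL_+\le\rho^2+\sqrt2\rho$. H\"older's inequality gives $\|L\|_2\le\|L\|_1^{1/3}\|L\|_4^{2/3}$, so Lemma \ref{lem:moments}(b) gives $\|L\|_2\le C\|L\|_1$. By accuracy, and since $\eta$ is small,
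\[
|WL+\rho^2|\le C\eta(\rho+\rho^2)\le\rho^2/2+C\eta^2 .
\]
Applying this to both sides of $W\log(Q/P)\ge W\log(P'/P)$ gives $\frac12\KL(P,Q)\le\frac32\KL(P,P')+C\eta^2$.
\end{proof}

\subsubsection{Proofs of results in Section \ref{sec:graph}}

\begin{proof}[Proof of Lemma \ref{lem:twotrees}]
Let $\Gamma_1,\Gamma_2$ be spanning trees for $P$ and $Q$. We first construct the common order of \citet{dp}. Place the vertices one at a time, and let $U$ be the set already placed. The boundary of a component of $\Gamma_i-U$ is its set of neighbors in $U$. Each boundary vertex is attached to exactly one vertex of the component. Placing $v$ splits its component into pieces. Each old boundary vertex passes to at most one piece, and every piece gains $v$.

We maintain the property that, over both trees, at most one component has three boundary vertices and none has more. If such a component exists, place the median of its three attachment vertices. Otherwise take any component of $\Gamma_1-U$ and place one of its attachment vertices, or any of its vertices if the boundary is empty. In either case each piece of the chosen component inherits at most one old boundary vertex. In the other tree the affected component had at most two, so at most one of its pieces has three. The property is thus preserved.

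Let $S_v$ be the union of the boundaries of the two components containing $v$ just before it is placed. Then $|S_v|\le5$, and under both $P$ and $Q$ the law of $X_v$ given the earlier variables depends only on $X_{S_v}$. So
\[
L=\sum_vL_v,\qquad L_v=\log\{Q(x_v\mid x_{S_v})/P(x_v\mid x_{S_v})\}.
\]
All these conditional probabilities, and all $P(x_{S_v})$, are at least $\alpha'^6$. Let $\Delta_v$ be the largest absolute difference between the two conditional tables, and let $m_v=-E_P[L_v\mid X_{S_v}]$, a conditional Kullback--Leibler divergence. Then $|L_v|\le C\Delta_v$. Bounding this divergence by the $\chi^2$ divergence gives $0\le m_v\le C\Delta_v^2$, and Pinsker's inequality gives $Pm_v\ge\Delta_v^2/C$. Therefore $\sum_v\Delta_v^2\le C\KL(P,Q)$.

The terms $L_v+m_v$ are martingale differences with conditional range at most $C\Delta_v$. Applying Hoeffding's lemma to them successively, and using $0\le\sum_vm_v\le C\KL(P,Q)$, proves the claim.
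\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:supp}]
For $u\ne v$, let $B(u,v)$ be the block containing the first edge of the shortest path from $u$ to $v$. Let $\side(u,v)$ be the set of vertices $i$ such that $u$ lies on the shortest path from $i$ to $v$. This set contains $u$, is disjoint from $\side(v,u)$, and its only neighbors outside itself are the vertices of $B(u,v)\setminus\{u\}$. Call $K\subset V\setminus\{u,v\}$ \emph{complete for $u,v$} if $|K|\le r-2$ and $K\cup\{u,v\}\supset B(u,v)\cup B(v,u)$.

We will find $e(u,v)$ with $\sum e(u,v)^2\le C\eta^2$ such that
\begin{equation}\label{eq:goal}
|\lambda_W(u,v\mid K)-\lambda_P(u,v\mid K)|\le e(u,v)\quad\text{for all }K\text{ complete for }u,v .
\end{equation}
This suffices, for the following reasons. If $uv\notin\Gamma$, take $Z=(B(u,v)\cup B(v,u))\setminus\{u,v\}$. Every $Z\cup T$ in \eqref{eq:omega} is then complete and separates $u$ from $v$, so $\lambda_P(u,v\mid Z\cup T)=0$. If $uv$ lies in the block $B$, then for any $Z$ take $T=B\setminus\{u,v\}$, so that $K=Z\cup T$ is complete. Given $X_B$, the branches hanging from different vertices of $B$ are independent, and each depends only on its own vertex of $B$. Hence $P(x_B,x_{K\setminus B})/P(x_B)$ is a product of factors that each involve only one coordinate of $x_B$. These factors cancel in odds ratios, so $\lambda_P(u,v\mid K)=J(u,v)$.

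\emph{Step 1: reduction to linear statistics.} For a configuration $x_S$ with $|S|\le r$, let $y(x_S)=W(x_S)/P(x_S)$. This equals $W$ applied to the function $1\{X_S=x_S\}/P(x_S)$. By accuracy, $y\in[1/2,3/2]$. Define
\begin{align*}
d_1(u,v)&=\max|y(a',x_{K'})-y(a,x_{K'})|,\\
d_2(u,v)&=\max|y(a',b',x_K)-y(a',b,x_K)-y(a,b',x_K)+y(a,b,x_K)| .
\end{align*}
The first maximum is over all values and all $K'$ with $u\notin K'$, $|K'|\le r-1$ and $K'\supset B(u,v)\setminus\{u\}$. It depends on $v$ only through $B(u,v)$. The second is over all values and all complete $K$. For any four numbers,
\[
y_{11}y_{22}-y_{12}y_{21}=y_{11}(y_{22}-y_{21}-y_{12}+y_{11})-(y_{21}-y_{11})(y_{12}-y_{11}).
\]
A log odds ratio of $W$ minus the same log odds ratio of $P$ has the form $\log(y_{11}y_{22}/y_{12}y_{21})$. So \eqref{eq:goal} holds with
\[
e(u,v)=6d_2(u,v)+4d_1(u,v)\,d_1(v,u).
\]
We can write $d_1(u,v)=|Wg|$ and $d_2(u,v)=|Wg'|$, where $g$ and $g'$ are the corresponding signed sums of normalized indicators. Call these a \emph{single contrast} and a \emph{double contrast} for $(u,v)$. Each has mean zero under $P$, depends on at most $r$ coordinates and is bounded by $\alpha^{-r}$.

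\emph{Step 2: correlations of a contrast.} Let $\nu=1-\alpha^{r+s}$, and for $A\subset V$ put
\[
\Phi_A(u,v)=\sum_{i\in A\cap\side(u,v)}\nu^{\dist(u,i)} .
\]
Fix $x_{K'}$ as in the definition of $d_1(u,v)$. We claim that the conditional laws of $X_{A\cap\side(u,v)}$ given $(a,x_{K'})$ and given $(a',x_{K'})$ are at total variation distance at most $\Phi_A(u,v)$.

To see this, generate two copies of $X_{\side(u,v)}$ block by block, moving away from $u$. Given what has already been generated and $x_{K'}$, the law of the new variables of a block depends only on the value at its entry vertex. Each configuration compatible with $x_{K'}$ has conditional probability at least $\alpha^{r+s}$. If the copies agree at the entry vertex, make them agree on the block. Otherwise couple them so that they agree on the new variables with probability at least $\alpha^{r+s}$. They then differ at $i$ with probability at most $\nu^{\dist(u,i)}$, and the claim follows.

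Let $h$ depend only on $X_A$. For a single contrast, $P(gh)=E_P[h\mid a',x_{K'}]-E_P[h\mid a,x_{K'}]$. Given $X_u$ and $X_{K'}$, the variables outside $\side(u,v)$ are independent of those inside, and their law does not depend on $X_u$. Hence
\begin{equation}\label{eq:single}
|P(gh)|\le2\|h\|_\infty\Phi_A(u,v).
\end{equation}
For a double contrast, $P(g'h)$ is a double difference of $E_P[h\mid X_u,X_v,x_K]$. Since $K$ is complete, the variables in $\side(u,v)$, those in $\side(v,u)$ and the rest are conditionally independent. For fixed $x_K$, the law of the first group depends only on $X_u$, that of the second only on $X_v$, and that of the third on neither. The double difference is therefore the integral of $h$ against a product of two differences of laws and one law. Hence
\begin{equation}\label{eq:double}
|P(g'h)|\le4\|h\|_\infty\Phi_A(u,v)\,\Phi_A(v,u).
\end{equation}

\emph{Step 3: almost orthogonality.} Fix a vertex $o$. If $i\in\side(u,o)$, then $u$ is on the shortest path from $i$ to $o$, which has at most one vertex at each distance from $i$. Similarly, if $i\in\side(u,v)$ and $j\in\side(v,u)$, then $u$ and $v$ are both on the shortest path from $i$ to $j$. It follows that
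\[
\sum_{u\ne o}\Phi_A(u,o)\le\frac{|A|}{1-\nu},\qquad\sum_{u\ne v}\Phi_A(u,v)\,\Phi_A(v,u)\le\frac{|A|^2}{(1-\nu)^2}.
\]
Let $(g_m)$ be either the family of maximizing single contrasts for the pairs $(u,o)$, $u\ne o$, or the family of maximizing double contrasts for all pairs. Apply \eqref{eq:single} or \eqref{eq:double} with $h$ a member of the family, so that $|A|\le r$. This shows that the absolute row sums of the symmetric matrix $(P(g_mg_{m'}))$ are at most $C$. Hence so is its operator norm. Put $f=\sum_m(Wg_m)g_m\in\F_r$. Since $Pf=0$, accuracy gives
\[
\sum_m(Wg_m)^2=Wf\le\eta\|f\|_2\le C\eta\Big\{\sum_m(Wg_m)^2\Big\}^{1/2}.
\]
We conclude that
\begin{equation}\label{eq:bessel}
\sum_{u\ne v}d_2(u,v)^2\le C\eta^2,\qquad\sum_{u\ne o}d_1(u,o)^2\le C\eta^2\quad\text{for every }o .
\end{equation}

\emph{Step 4: the product term.} Fix $o$ and a pair $u\ne v$. Either $v\ne o$ and $B(v,u)=B(v,o)$, or $v$ lies on the shortest path from $u$ to $o$. In the latter case $u\ne o$ and $B(u,v)=B(u,o)$. By symmetry and \eqref{eq:bessel},
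\[
\sum_{u\ne v}d_1(u,v)^2d_1(v,u)^2\le2\sum_{v\ne o}d_1(v,o)^2\sum_{u\ne v}d_1(u,v)^2\le C\eta^4 .
\]
Together with \eqref{eq:bessel}, this gives $\sum e(u,v)^2\le C\eta^2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:greedy}]
Stop the algorithm after any number of pairs. Let $F$ be the graph of the pairs accepted so far, and put $F_0=F\cap\Gamma$ and $F_1=F\setminus\Gamma$. We claim that at most $s^4|F_1|$ edges of $\Gamma$ have been rejected so far. Applying the claim to the pairs with $\omega>y$ and integrating over $y>0$ proves the lemma.

From each block $B$ of $\Gamma$ that contains a rejected edge, choose one such edge $uv$. Since blocks only grow, the block of $F+uv$ containing $uv$ has more than $s$ vertices. In particular $u$ and $v$ are connected in $F$. We count the chosen edges in two groups.

The first group consists of those whose endpoints are not connected in $F_0$. Every cycle of $\Gamma$ lies in one block, and each block has only one chosen edge. So when all edges of this group are added to $F_0$, none of them lies on a cycle, and each reduces the number of components by one. Their endpoints are connected in $F$, and adding $F_1$ to $F_0$ reduces the number of components by at most $|F_1|$. This group therefore has at most $|F_1|$ edges.

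For an edge $uv$ in the second group there is a path from $u$ to $v$ in $F_0$, and this path lies in $B$. The block of $F+uv$ containing $uv$ consists of $uv$ and the blocks of $F$ that contain an edge of this path. It has more than $s$ vertices, so one of these blocks, say $D$, is not contained in $B$. If all edges of $D$ were in $\Gamma$, then $D$ would lie in a single block of $\Gamma$, which would have to be $B$. So $D$ contains an edge of $F_1$. There are at most $|F_1|$ such blocks $D$, and each shares edges with at most $\binom s2$ blocks of $\Gamma$. The second group therefore has at most $\binom s2|F_1|$ edges.

Each block of $\Gamma$ has at most $\binom s2$ edges. The number of rejected edges of $\Gamma$ is thus at most $\binom s2\{1+\binom s2\}|F_1|\le s^4|F_1|$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:delete}]
Root $\Gamma$ at a vertex $o$, and let $o_B$ be the vertex of the block $B$ closest to $o$. Then
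\[
P(x)=P(x_o)\prod_BP(x_{B\setminus o_B}\mid x_{o_B}),
\]
and the factor for $B$ is proportional, as a function of $x_{B\setminus o_B}$, to $\exp\varphi_B$, where $\varphi_B=\log P(x_B)$. Fix a reference value, and let $\partial_u\varphi$ be $\varphi$ minus its value when $x_u$ is set to the reference. The operators $\partial_u$ are commuting projections of norm at most $2$ in the supremum norm, and $\|\partial_u\partial_v\varphi_B\|_\infty\le J(u,v)$. Let $E_B$ be the set of edges of $B$ that are not in $\widehat\Gamma$, and put
\[
\varphi_B'=\prod_{uv\in E_B}(1-\partial_u\partial_v)\,\varphi_B .
\]
Telescoping the product gives $\|\varphi'_B-\varphi_B\|_\infty\le C\sum_{uv\in E_B}J(u,v)$. Also, $\partial_u\partial_v\varphi_B'=0$ for $uv\in E_B$. In the expansion
\[
\varphi_B'=\sum_{A\subset B}\ \prod_{u\in A}\partial_u\prod_{u\in B\setminus A}(1-\partial_u)\,\varphi_B',
\]
the term for $A$ depends only on $x_A$, and it vanishes unless $A$ is a clique of $\widehat\Gamma$.

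Define $P'$ by keeping $P(x_o)$ and replacing the factor for each $B$ by the conditional law proportional to $\exp\varphi'_B$. Each normalizing constant depends on the single variable $x_{o_B}$, so $P'$ is Markov with respect to $\Gamma\cap\widehat\Gamma$. By Hoeffding's lemma, the divergence between the old and new conditional laws for $B$ is at most $\|\varphi'_B-\varphi_B\|_\infty^2/2$. The chain rule for $\KL$ and $|E_B|\le\binom s2$ finish the proof.
\end{proof}

\subsection{Auxiliary results}

\begin{lemma}[Clean samples]\label{lem:sampling}
Let $R\in\mathcal T(t,\alpha)$, and let $R_n$ be the empirical law of $n$ independent draws from $R$, with $n$ as in \eqref{eq:n}. There is a constant $\kappa\geq1$, depending only on $r,t,\alpha$, such that with probability at least $1-\beta$ the following hold.
\begin{enumerate}
\item $|R_nf-Rf|\le\eps(Rf^2)^{1/2}$ and $|R_nf^2-Rf^2|\le\eps Rf^2$ for all $f\in\F_r$.
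\item $R_nf_\theta^4\preceq\kappa(R_nf_\theta^2)^2$.
\item $|R_n(\tau-\ell)_+^j-R(\tau-\ell)_+^j|\le\eps^2$ for $j=1,2$, all $\ell\ge0$ and all $\tau\in\mathcal S_r$ with $R\tau\le2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\psi=(\psi_1,\dots,\psi_m)$ be an $R$-orthonormal basis of $\F_r$. The relation $\preceq$ does not depend on the parameterization, so we may take $f_\theta=\theta^\top\psi$. Lemma \ref{lem:moments}(a), applied with $\theta=\psi(x)$, gives $|\psi(x)|^2\le b:=Cp^r$ for every $x$. By Hoeffding's inequality and a union bound, with probability at least $1-\beta/2$ all empirical moments of $\psi$ of order at most four are within $\eps/m^2$ of their expectations. This gives part 1. It also gives
\[
R_nf_\theta^4-Rf_\theta^4=(\theta\otimes\theta)^\top E\,(\theta\otimes\theta)
\]
for a symmetric matrix $E$ of operator norm at most one. So this difference is $\preceq|\theta|^4=(Rf_\theta^2)^2$. Part 2 now follows from Lemma \ref{lem:moments}(c), part 1 and \eqref{eq:mono}.

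In part 3, $\tau=\psi^\top M\psi$ with $M$ positive semidefinite of trace at most $2$. So $0\le\tau\le2b$, and we may restrict to $\ell\le2b$. The functions $(\tau-\ell)_+^j$ are bounded by $Cb^2$ and are $Cb^2$-Lipschitz in $(M,\ell)$. Apply Hoeffding's inequality on a net of mesh $\eps^2/(Cb^2)$, whose cardinality has logarithm at most $Cm^2\log(b/\eps)$.
\end{proof}

\begin{lemma}[Downweighting]\label{lem:down}
Let $w$ be safe, and let $\sigma\ge0$ satisfy $W\sigma>0$ and $W^+\sigma\ge W^0\sigma$. Let $\sigma_{\max}=\max\{\sigma(Y^i):w_i>0\}$. Then the weights $w_i\{1-\sigma(Y^i)/\sigma_{\max}\}$ are safe and have strictly smaller support.
\end{lemma}
\begin{proof}
The update removes total weight $nW^0\sigma/\sigma_{\max}$ from $I$ and $nW^+\sigma/\sigma_{\max}$ from its complement. An index that attains $\sigma_{\max}$ receives weight zero.
\end{proof}

\end{document}
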